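# Which homomorphisms of cluster algebras induce morphisms of abstract cluster structures?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grabowski and Gratz proved that a consistently positive rooted cluster morphism induces a morphism of abstract cluster structures. We remove both the positivity hypothesis and the hypothesis that the homomorphism commutes with mutation, and replace them by a necessary and sufficient condition on the initial seed. For rooted cluster morphisms the construction is functorial. We also prove a converse and a quantum version, and show that cluster algebras of finite and of infinite type can have isomorphic abstract cluster structures.

## 1. Previous results

Rooted cluster morphisms were introduced by Assem, Dupont and Schiffler [ADS]. Their effect on exchange matrices, including the signs that appear on connected components, was analysed by Gratz [G] and by Huang, Li and Yang [HLY].

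Grabowski and Gratz [GG] attach an abstract cluster structure to each cluster algebra. Their main comparison theorem is the following, and I know of no later strengthening of it.

> **[GG, Theorem 7.15].** Every consistently positive rooted cluster morphism of commutative cluster algebras induces, by linearisation, a morphism of the associated abstract cluster structures.

They expect that consistent positivity can be removed by keeping track of signs [GG, Remarks 7.16, 7.17]. They also ask whether there are non-trivial isomorphisms of abstract cluster structures [GG, §7.3].

We determine exactly when the linearisation extends to a morphism, for a much larger class of homomorphisms (Theorem 1). Signs are never an obstruction, but specialising an exchangeable variable can be. Theorem 6 answers the question about isomorphisms.

## 2. Definitions and new results

### Seeds

The ground ring $R$ is $\mathbb Z$ or a field, and $K$ is its fraction field. A *seed* $\Sigma=(I,J,B)$ consists of a countable set $I$, a subset $J$ of exchangeable indices, and a homomorphism
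$$B\colon X=\bigoplus_{k\in J}\mathbb Zu_k\longrightarrow A=\bigoplus_{i\in I}\mathbb Ze_i,\qquad Bu_k=\beta_k=\sum_i b_{ik}e_i .$$
We require $d_lb_{lk}=-d_kb_{kl}$ for $k,l\in J$, with positive integers $d_k$. In [GG, §4] all $d_k$ equal $1$.

An index $k$ is *active* if $k\in J$ and $\beta_k\ne0$. In characteristic $2$ we assume every $k\in J$ is active, since mutation is otherwise undefined. Write $a_i=e_i^*(a)$ for the coordinates of $a\in A$, and $[a]_+$ for the coordinatewise positive part.

For $k\in J$ and $\varepsilon=\pm$, define involutions of $A$ and $X$ by
$$E_k^\varepsilon e_k=-e_k+[\varepsilon\beta_k]_+,\qquad E_k^\varepsilon e_i=e_i\quad(i\neq k),$$
$$F_k^\varepsilon u_k=-u_k,\qquad F_k^\varepsilon u_l=u_l+[-\varepsilon b_{kl}]_+u_k\quad(l\ne k).$$
Mutation at $k$ replaces $B$ by $\mu_kB=E_k^\varepsilon BF_k^\varepsilon$, for either sign. It replaces the variable $x_k$ by $\tilde x_k$, where
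$$x_k\tilde x_k=x^{[\beta_k]_+}+x^{[-\beta_k]_+}.$$

Mutating along a word $w$ in the alphabet $J$ gives a matrix $B_w$ and a cluster $x_w=(x_{i;w})_{i\in I}$. The cluster algebra $\mathbb A(\Sigma)$ is generated over $R$ by all $x_{i;w}$ and the inverses of any chosen frozen variables. By the Laurent phenomenon [FZ1], it lies in each ring $L_w=K[x_{i;w}^{\pm1}:i\in I]$.

The data of a second seed $\Sigma'$ carry primes, and its cluster variables are called $y$.

### Abstract cluster structures

We recall the structure $\mathcal C(\Sigma)$ of [GG, §4.4]. Let $\mathcal E$ be the free category whose objects are the words in $J$, with two arrows $(w,k,\pm)\colon w\to wk$ for each $w$ and $k$. Each object carries the lattices $X$ and $A$, the map $B_w$, and the pairing $\langle a,\xi\rangle=\sum_k d_ka_k\xi_k$.

The arrow $(w,k,\varepsilon)$ acts covariantly on $A$ by $E_k^\varepsilon(B_w)$ and contravariantly on $X$ by $F_k^\varepsilon(B_w)$. As these maps are involutions, we can record both actions in one covariant functor
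$$\rho\colon\mathcal E\to GL(X\oplus A),\qquad \rho(w,k,\varepsilon)=M_k^\varepsilon(B_w),\qquad M_k^\varepsilon=F_k^\varepsilon\oplus E_k^\varepsilon .$$

A *morphism* $\mathcal C(\Sigma)\to\mathcal C(\Sigma')$ in the sense of [GG, Definition 3.1] is then a functor $\Phi\colon\mathcal E\to\mathcal E'$ together with maps $\theta_w=\chi_w\oplus\alpha_w\colon X\oplus A\to X'\oplus A'$ such that
$$\theta_w\,\rho(p)=\rho'(\Phi p)\,\theta_v\quad\text{for all }p\colon v\to w, \tag{1}$$
$$\alpha_wB_w=B'_{\Phi w}\chi_w\quad\text{for all }w. \tag{2}$$
By (1), a morphism is determined by $\Phi$ and $\theta_\varnothing$. Given (1), condition (2) need only be checked at $w=\varnothing$, because $E_k^\varepsilon B=(\mu_kB)F_k^\varepsilon$.

We say that $\alpha\colon A\to A'$ **lifts** if some morphism has $\Phi\varnothing=\varnothing$ and $\alpha_\varnothing=\alpha$.

### The main theorem

Call an $R$-algebra homomorphism $f\colon\mathbb A(\Sigma)\to\mathbb A(\Sigma')$ *seed-monomial*, with *linearisation* $\alpha\colon A\to A'$, if the following hold.

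- **(M1)** $f(x_i)=c_iy^{\alpha e_i}$ with $c_i\in K$, where $\alpha e_i=0$ if $c_i=0$. Each $y^{\alpha e_i}$ contains at most one active variable, and that variable has exponent $1$.
- **(M2)** If $k\in J$ and $f(x_k)$ contains an active variable, then $f$ does not kill both monomials $x^{[\pm\beta_k]_+}$.

Condition (M2) is automatic if all $c_i$ are nonzero. No compatibility with mutation is assumed. The class contains:

- all rooted cluster morphisms (see §5);
- all homomorphisms "compatible with the initial seeds" in the sense of [GG, §7.2] that kill no initial variable;
- Fraser's quasi-homomorphisms [F], for matched initial seeds.

**Theorem 1.** *The linearisation $\alpha$ of a seed-monomial homomorphism $f$ lifts if and only if the following holds.*

> $(\star)$ *For every $k\in J$ with $\alpha\beta_k\neq0$, the monomial $f(x_k)$ contains an active variable that occurs in no other $f(x_i)$.*

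For example, let $B'=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$ and $B=3B'$. These seeds are acyclic, so $\mathbb A(\Sigma)$ is generated by the $x_i$ and $\tilde x_i$ [BFZ, Theorem 1.20]. Since $1+y$ divides $1+y^3$, the assignment $x_i\mapsto y_i$ defines a homomorphism $\mathbb A(\Sigma)\to\mathbb A(\Sigma')$. It commutes with neither initial mutation, yet it lifts.

### Rooted cluster morphisms

Suppose $f$ sends each $x_i$ either to a variable $y_{\varphi i}$ or to a constant; in the second case put $\varphi i=0$. Suppose also that $\varphi(J)\subseteq J'\sqcup\{0\}$. Let $D=D_f=\{k\in J:\varphi k=0\}$. Apply $\varphi$ to words letter by letter, deleting the letters in $D$.

We call $f$ a *rooted cluster morphism* if
$$f(x_{i;w})=y_{\varphi i;\varphi w}\qquad\text{whenever $\varphi i\ne0$ and $w$ is a word in $J\setminus D$.}\tag{3}$$
The definitions in [ADS] and in [GG] both imply (3). The morphism is *consistently positive* if $\alpha\beta_k=\beta'_{\varphi k}$ for all $k\in J$, with $\beta'_0=0$.

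Let $\Sigma^D$ be the seed obtained by freezing $D$. Then $\mathcal C(\Sigma^D)$ is the substructure of $\mathcal C(\Sigma)$ given by the words in $J\setminus D$, the span of the $u_k$ with $k\notin D$, and all of $A$.

**Theorem 2.** *Let $f$ be any rooted cluster morphism.*

**(a)** *Its linearisation lifts if and only if $\alpha\beta_k=0$ for all $k\in J$ such that $f(x_k)$ is not an active variable.*

**(b)** *In that case $\alpha\beta_k=\eta_k\beta'_{\varphi k}$ for $k\in J\setminus D$, with signs $\eta_k$; we take $\eta_k=+$ if both sides vanish. There is a unique lift $\mathcal C(f)$ with $\Phi w=\varphi w$ and*
$$\Phi(w,k,\varepsilon)=(\varphi w,\varphi k,\eta_k\varepsilon),\qquad\chi_wu_k=\eta_ku_{\varphi k}\qquad(k\notin D),$$
$$\Phi(w,k,\varepsilon)=\mathrm{id},\qquad\chi_wu_k=0\qquad(k\in D).$$
*It satisfies $\alpha_we_i=\alpha e_i$ for all $w$ and all $i\in I\setminus D$.*

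**(c)** *Restrict to seeds with no zero column. The rooted cluster morphisms that lift form a subcategory, on which $\mathcal C$ is a functor. This subcategory contains every $f$ with $D_f=\varnothing$. Moreover, every rooted cluster morphism induces a morphism $\mathcal C^\circ(f)\colon\mathcal C(\Sigma^{D_f})\to\mathcal C(\Sigma')$, and $\mathcal C^\circ(gf)=\mathcal C^\circ(g)\,\mathcal C^\circ(f)$ as partially defined morphisms.*

The theorem of Grabowski and Gratz is the case of (b) in which all $\eta_k$ are $+$. Partially defined morphisms cannot be avoided in (c): in §5 we show that no functor on the whole category of rooted cluster algebras extends their construction.

### Further results

For $k\in J$ define an automorphism of $X\oplus A$ by
$$\tau_k(\xi,a)=\big(\xi+(B\xi)_ku_k,\ a+a_k\beta_k\big).$$
Let $\Gamma=\Gamma(B)$ be the group generated by the $\tau_k$. Our main tool describes the root components of all root-preserving morphisms.

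**Theorem 3.** *A map $\theta=\chi\oplus\alpha$ equals $\theta_\varnothing$ for some morphism with $\Phi\varnothing=\varnothing$ if and only if $\alpha B=B'\chi$ and $\theta\tau_k\in\Gamma'\theta$ for all $k\in J$.*

Next is a converse to Theorem 1, which produces algebra homomorphisms from abstract morphisms. Let $\mathbb U(\Sigma)=\bigcap_wL_w$ be the upper cluster algebra.

**Theorem 4.** *Let $K$ be algebraically closed of characteristic $0$. Let $\Sigma,\Sigma'$ be finite seeds with $J=J'$ and with $B,B'$ injective. Let $\alpha\colon A\to A'$ satisfy $(\alpha a)_k=a_k$ for all $a\in A$ and $k\in J$. The following are equivalent.*

1. *$\alpha$ lifts.*
2. *$\alpha\beta_k\in\mathbb Z\beta'_k$ for all $k\in J$.*
3. *For some character $c\colon A\to K^\times$, the substitution $x^a\mapsto c(a)y^{\alpha a}$ maps $\mathbb U(\Sigma)$ into $\mathbb U(\Sigma')$.*

In the quantum case, condition $(\star)$ comes for free.

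**Theorem 5.** *Let $f$ be an algebra homomorphism between the quantum cluster algebras of finite seeds, over a field and with the same parameter $q$, not a root of unity. Suppose $f$ sends each initial variable to an initial variable or a nonzero scalar, and sends no exchangeable initial variable to a frozen one. Then its linearisation lifts to a morphism of abstract quantum cluster structures.*

Finally, [GG, Example 2.3] defines the abstract cluster structure of a cluster algebra over the *bi-directed* exchange tree. The relations of the signed path category then make each reverse arrow inverse to a forward arrow. So this version, $\widehat{\mathcal C}(\Sigma)$, is obtained by replacing $\mathcal E$ with the free groupoid on the same arrows. Every morphism constructed above extends to it.

**Theorem 6.** *Let $\Sigma,\Sigma'$ be finite seeds with $J,J'\neq\varnothing$. Then $\widehat{\mathcal C}(\Sigma)\cong\widehat{\mathcal C}(\Sigma')$ if and only if there is an isomorphism $\theta=\chi\oplus\alpha$ with $\alpha B=B'\chi$ and $\theta\Gamma\theta^{-1}=\Gamma'$. In particular, the structure $\widehat{\mathcal C}$ of $\mathcal O(\mathrm{Gr}(2,6))$, which has finite type $A_3$, is isomorphic to that of a cluster algebra of infinite type.*

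## 3. The group $\Gamma$ and the proof of Theorem 3

Groups generated by transvections are classical. The conjugation formula in the proof of Lemma 7(b) is a linear form of that of King and Qiu [KQ, Proposition 2.8].

Let $p_w\colon\varnothing\to w$ be the path with all signs $+$, and put $P_w=\rho(p_w)$.

**Lemma 7.**

(a) $M_k^\varepsilon(\mu_kB)=M_k^{-\varepsilon}(B)$ and $M_k^-M_k^+=\tau_k$.

(b) $M_k^+\,\Gamma(\mu_kB)\,M_k^+=\Gamma(B)$.

(c) For every $p\colon v\to w$, the element $h(p)=P_w^{-1}\rho(p)P_v$ lies in $\Gamma$.

*Proof.* (a) Mutation at $k$ negates row $k$ and column $k$, which gives the first identity. The second follows from $E_k^-E_k^+e_k=e_k+\beta_k$ and $F_k^-F_k^+u_l=u_l+b_{kl}u_k$.

(b) For $u\in X$ and a functional $\ell$ on $A$, put
$$t_B(u,\ell)(\xi,a)=\big(\xi+\ell(B\xi)u,\ a+\ell(a)Bu\big),$$
so that $\tau_l=t_B(u_l,e_l^*)$. If $g=G\oplus H$ is invertible and $HB_1=BG$, then substitution gives
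$$g\,t_{B_1}(u,\ell)\,g^{-1}=t_B(Gu,\ell H^{-1}).\tag{4}$$
Take $g=M_k^+$ and $B_1=\mu_kB$. The conjugate of $\tau_k(\mu_kB)$ is $t_B(-u_k,-e_k^*)=\tau_k$. For $l\neq k$, the conjugate of $\tau_l(\mu_kB)$ is
$$t_B\big(u_l+[-b_{kl}]_+u_k,\ e_l^*+[b_{lk}]_+e_k^*\big).$$
If $b_{kl}\ge0$, this is $\tau_l$. If $b_{kl}<0$, it is $\tau_k^{-1}\tau_l\tau_k$, by (4) with $g=\tau_k^{-1}$. These elements generate $\Gamma(B)$.

(c) By (b) and induction, $P_w^{-1}\Gamma(B_w)P_w=\Gamma$. The map $h$ is multiplicative and $h(w,k,+)=1$. By (a), $h(w,k,-)=P_w^{-1}\tau_k(B_w)^{-1}P_w\in\Gamma$. ∎

**Proof of Theorem 3.** Suppose a morphism is given. Then $\alpha B=B'\chi$ by (2). Put $p^\pm=\Phi(\varnothing,k,\pm)$. These paths start at $\varnothing$ and have the same target. By (1),
$$\rho'(p^-)\,\theta M_k^-=\rho'(p^+)\,\theta M_k^+.$$
Hence $\theta\tau_k=\rho'(p^-)^{-1}\rho'(p^+)\theta=h'(p^-)^{-1}h'(p^+)\theta$, which lies in $\Gamma'\theta$.

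Conversely, assume the two conditions. If $\theta\tau_k=\gamma\theta$ then $\theta\tau_k^{-1}=\gamma^{-1}\theta$. So $\theta g\in\Gamma'\theta$ for every $g\in\Gamma$.

Call a word in $J'$ *doubled* if it is a concatenation of blocks $jj$. At a doubled word $v$ we have $B'_v=B'$. By Lemma 7(a), the paths $v\to vjj$ with signs $(+,+)$, $(-,-)$ and $(+,-)$ act by $\tau'_j$, $(\tau'_j)^{-1}$ and $1$ respectively. Therefore, for any doubled $v$ and any $\gamma\in\Gamma'$, there are a doubled word $v_1$ and paths $p,q\colon v\to v_1$ with $\rho'(p)=1$ and $\rho'(q)=\gamma$.

Define $\Phi$ by induction on word length, starting with $\Phi\varnothing=\varnothing$. Suppose $v=\Phi w$ is defined and doubled. For each $k\in J$ choose $\gamma\in\Gamma'$ with $\theta\,h(w,k,-)=\gamma\theta$. Take $v_1,p,q$ as above, and set
$$\Phi(wk)=v_1,\qquad\Phi(w,k,+)=p,\qquad\Phi(w,k,-)=q.$$
Since $\mathcal E$ is free, this defines a functor. It satisfies $\theta h(r)=\rho'(\Phi r)\theta$ for every path $r$. Thus $\theta_w=\theta P_w^{-1}$ satisfies (1), and (2) holds at the root by assumption. ∎

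**Lemma 8.** *Let $\theta=\chi\oplus\alpha$ satisfy $\alpha B=B'\chi$, and let $k\in J$.*

(a) *If $\chi u_k=0$, then $\theta\tau_k=\theta$.*

(b) *If $\chi u_k=mu_j$ and $e_j^*\alpha=e_k^*$, then $\theta\tau_k=(\tau'_j)^m\theta$.*

*Proof.* We have
$$(\theta\tau_k-\theta)(\xi,a)=\big((B\xi)_k\,\chi u_k,\ a_k\,B'\chi u_k\big),$$
which gives (a). Since $b'_{jj}=0$, we have $(\tau'_j)^m=t_{B'}(mu_j,e_j^*)$. So
$$\big((\tau'_j)^m\theta-\theta\big)(\xi,a)=\big((B'\chi\xi)_j\,mu_j,\ (\alpha a)_j\,m\beta'_j\big).$$
In case (b), $(\alpha a)_j=a_k$ and $(B'\chi\xi)_j=(\alpha B\xi)_j=(B\xi)_k$. The two expressions therefore agree. ∎

## 4. Proof of Theorem 1

We need a divisibility lemma. Part (a) is standard [BFZ, §4]. The idea of using it to compare columns of exchange matrices appears, for endomorphisms, in the work of Cao, Li, Liu and Pan [CLLP].

**Lemma 9.** *Let $k$ be active, and let $S_k=K[x_i^{\pm1}:i\ne k]$.*

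(a) $L_\varnothing\cap L_k=\bigoplus_{r\ge0}S_kx_k^r\ \oplus\ \bigoplus_{r>0}S_k\tilde x_k^{\,r}$.

(b) *Suppose $0\ne s\in S_k$ lies in the span of $x^a$ and $x^b$, and $sx_k^{-1}\in L_k$. Then $a-b\in\mathbb Z\beta_k$.*

*Proof.* Write $\tilde x_k=Qx_k^{-1}$. Here $Q\in S_k$ is a binomial whose two exponents differ by $\beta_k$.

Both $L_\varnothing$ and $L_k$ are graded subrings of $\operatorname{Frac}(S_k)[x_k^{\pm1}]$. Their parts of degree $r$ are $S_kx_k^r$ and $S_k\tilde x_k^{\,-r}$. The first is contained in the second when $r\geq0$, and the second in the first when $r<0$. This proves (a).

For (b), part (a) gives $s=gQ$ with $0\neq g\in S_k$. Group the terms of $g$ by the cosets of $\mathbb Z\beta_k$ containing their exponents. After multiplication by $Q$, different groups still lie in different cosets. The product of a nonzero group with $Q$ has distinct lowest and highest terms in the direction $\beta_k$. So $s$ has two distinct exponents that are congruent modulo $\mathbb Z\beta_k$. These must be $a$ and $b$. ∎

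**Necessity of $(\star)$.** Suppose $\alpha$ lifts and $\alpha\beta_k\ne0$. By Theorem 3 there is $\gamma\in\Gamma'$ whose action on $A'$ satisfies
$$\gamma(\alpha a)=\alpha a+a_k\,\alpha\beta_k\qquad(a\in A).\tag{5}$$
Every generator of $\Gamma'$ fixes each vector of $A'$ whose active coordinates all vanish. So if the active coordinates of $\alpha a$ vanish, then $a_k=0$.

Taking $a=e_k$ shows that $f(x_k)$ contains an active variable. If that variable also occurred in $f(x_i)$ with $i\ne k$, then (M1) would make the active coordinates of $\alpha(e_k-e_i)$ vanish. This is a contradiction.

**Sufficiency of $(\star)$.** Let $k\in J$. If $\alpha\beta_k=0$, set $\chi u_k=0$.

Otherwise let $y_j$ be the active variable in $f(x_k)$. By $(\star)$ and (M1), $e_j^*\alpha=e_k^*$. As $b_{kk}=0$, neither of the monomials $y^{\alpha[\pm\beta_k]_+}$ involves $y_j$. Applying $f$ to the exchange relation gives
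$$f(\tilde x_k)=f(x_k)^{-1}\Big(f\big(x^{[\beta_k]_+}\big)+f\big(x^{[-\beta_k]_+}\big)\Big)=s\,y_j^{-1}.$$
Here $s\in S'_j$ is a linear combination of two monomials whose exponents differ by $\alpha\beta_k\neq0$. By (M2), $s\ne0$.

By the Laurent phenomenon, $f(\tilde x_k)\in\mathbb A(\Sigma')\subseteq L'_j$. Lemma 9(b) now gives $\alpha\beta_k=m_k\beta'_j$ for some integer $m_k$. Set $\chi u_k=m_ku_j$.

By construction $\alpha B=B'\chi$. By Lemma 8, $\theta\tau_k\in\Gamma'\theta$ for every $k$. Theorem 3 provides the lift. ∎

## 5. Proof of Theorem 2

**Part (a).** We begin with two standard observations; compare [G, §3].

Let $k\in J\setminus D$ and $j=\varphi k$. If $\varphi i=j$ for some $i\neq k$, then (3) gives $y_j=f(x_i)=f(x_{i;k})=\tilde y_j$, which is false. Hence
$$e_{\varphi k}^*\,\alpha=e_k^*\qquad(k\in J\setminus D).\tag{6}$$

Next let $w$ be a word in $J\setminus D$, and apply $f$ to the exchange relation for $k$ at $w$. For some constants $c_\pm$ we obtain
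$$c_+\,y_{\varphi w}^{\alpha[\beta_k]_+}+c_-\,y_{\varphi w}^{\alpha[-\beta_k]_+}=y_{\varphi w}^{[\beta'_j]_+}+y_{\varphi w}^{[-\beta'_j]_+},\tag{7}$$
where the columns are those of $B_w$ and $B'_{\varphi w}$.

The right side of (7) is nonzero. Taking $w=\varnothing$ shows that (M2) holds, so $f$ is seed-monomial. By (6), condition $(\star)$ reduces to the condition in (a). Now apply Theorem 1.

**Part (b).** If $\beta'_j\ne0$, comparing exponents in (7) at $w=\varnothing$ gives $\alpha\beta_k=\pm\beta'_j$. If $\beta_j'=0$, then $\alpha\beta_k=0$ by hypothesis. So the signs $\eta_k$ exist.

Define $\Phi$ and $\chi$ as in the statement. Then $\alpha B=B'\chi$. Put $\theta_w=\rho'(\Phi p_w)(\chi\oplus\alpha)P_w^{-1}$. Then (2) holds everywhere, and (1) holds for all arrows of sign $+$.

*Claim.* For all $w$ we have $\chi_w=\chi$, and $e_{\varphi l}^*\alpha_w=e_l^*$ for all $l\in J\setminus D$.

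At the root this is (6). Assume it at $w$, and write $b,b'$ for the entries of $B_w,B'_{\varphi w}$. For $l\in J\setminus D$, apply $e_{\varphi l}^*$ to (2). This gives
$$b_{lk}=0\quad(k\in D),\qquad b_{lk}=\eta_k\,b'_{\varphi l,\varphi k}\quad(k\in J\setminus D).\tag{8}$$
Both principal parts are sign-skew-symmetric, so there are two consequences:

- $b_{kl}=0$ for $k\in D$ and $l\in J\setminus D$;
- $\eta_k=\eta_l$ whenever $k,l\in J\setminus D$ and $b_{kl}\neq0$.

If $k\in D$, then $\theta_{wk}=\theta_wM_k^+$. We have $\chi F_k^+=\chi$ because $\chi u_k=0$. We also have $e_l^*E_k^+=e_l^*$ for $l\in J\setminus D$, by (8). So the claim holds at $wk$.

If $k\notin D$, put $j=\varphi k$ and $\eta=\eta_k$, so that $\theta_{wk}=M_j'^{\,\eta}\theta_wM_k^+$. For $l\in J\setminus D$ with $l\ne k$,
$$\chi F_k^+u_l=\eta_lu_{\varphi l}+\eta[-b_{kl}]_+u_j=\eta_l\big(u_{\varphi l}+[-\eta b'_{j,\varphi l}]_+u_j\big)=F_j'^{\,\eta}\chi u_l,$$
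$$e_{\varphi l}^*E_j'^{\,\eta}\alpha_w=e_l^*+[\eta b'_{\varphi l,j}]_+e_k^*=e_l^*+[b_{lk}]_+e_k^*=e_l^*E_k^+.$$
For $l=k$, the outer terms of the first line both equal $-\eta u_j$, and those of the second both equal $-e_k^*$. For $l\in D$, the outer terms of the first line both vanish. All the mutation maps are involutions, so the claim follows at $wk$.

*Arrows of sign $-$.* By the claim, Lemma 8 applies to $\theta_w$, $B_w$ and $B'_{\varphi w}$. For $k\notin D$, it combines with Lemma 7(a) to give
$$\theta_{wk}M_k^-=M_j'^{\,\eta}\theta_w\tau_k^{-1}=M_j'^{\,\eta}(\tau_j')^{-\eta}\theta_w=M_j'^{\,-\eta}\theta_w .$$
For $k\in D$ it gives $\theta_{wk}M_k^-=\theta_w\tau_k^{-1}=\theta_w$. So (1) holds and we have a morphism. It is unique because $\Phi$ and $\theta_\varnothing$ are prescribed.

*The formula $\alpha_we_i=\alpha e_i$ for $i\notin D$.* We induct on $w$. In passing from $w$ to $wk$, the formula is preserved for $i\ne k$, because $E_k^+$ fixes $e_i$ and, if $k\notin D$, $E_j'^{\,\eta}$ fixes $\alpha e_i$ by (6). It remains to treat $i=k\notin D$.

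The column $\beta_k$ of $B_w$ is supported outside $D$. Hence $\alpha\beta_k=\alpha_w\beta_k=\eta\beta'_j$. By (8), which holds at every word, mutations in $D$ never change a column indexed by $J\setminus D$. So $\beta_k$ is unchanged if we delete the letters of $D$ from $w$, and (7) applies.

It follows that $\alpha[\beta_k]_+=[\eta\beta_j']_+$. Indeed, if $\beta'_j\ne0$, compare the two exponents in (7). If $\beta'_j=0$, the two exponents on the left coincide and the right side is $2$, so both vanish. Therefore
$$\alpha_{wk}e_k=E_j'^{\,\eta}\big(-e_j+[\eta\beta'_j]_+\big)=e_j=\alpha e_k.$$

**Part (c).** When there are no zero columns, the condition in (a) says that $\alpha\beta_k=0$ for $k\in D$. Also, each $\eta_k$ is determined by its defining equation. For a composite $gf$ we have
$$\varphi_{gf}=\varphi_g\varphi_f,\qquad\alpha_{gf}=\alpha_g\alpha_f,\qquad D_{gf}=D_f\cup\big(J\cap\varphi_f^{-1}D_g\big),$$
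and $\eta^{gf}_k=\eta^f_k\,\eta^g_{\varphi_fk}$ for $k\in J\setminus D_{gf}$.

Suppose $f$ and $g$ lift, and let $k\in D_{gf}$. Then either $\alpha_f\beta_k=0$, or $\alpha_g\alpha_f\beta_k=\pm\alpha_g\beta'_{\varphi_fk}=0$. So $gf$ lifts. The morphisms $\mathcal C(gf)$ and $\mathcal C(g)\mathcal C(f)$ have the same functor and the same root component, so they are equal. Identities are clearly preserved.

For arbitrary $f$, the restriction to $\mathbb A(\Sigma^{D_f})\subseteq\mathbb A(\Sigma)$ is a rooted cluster morphism that specialises no exchangeable variable. Let $\mathcal C^\circ(f)$ be its lift.

The map $\chi$ of this lift sends distinct basis vectors to distinct basis vectors, up to sign. The formula for $D_{gf}$ then shows that the preimage of $\mathcal C(\Sigma'^{D_g})$ under $\mathcal C^\circ(f)$ is exactly $\mathcal C(\Sigma^{D_{gf}})$, both on words and on lattices. On this preimage, $\mathcal C^\circ(g)\mathcal C^\circ(f)$ and $\mathcal C^\circ(gf)$ again have the same functor and root component. ∎

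**The hypothesis cannot simply be dropped.** Let $\Sigma$ have $I=\{1,2\}$, $J=\{1\}$ and exchange relation $x_1\tilde x_1=1+x_2$. Let $\Sigma_0$ consist of one frozen variable $y$. There are rooted cluster morphisms, in the sense of both [ADS] and [GG],
$$\iota\colon y\mapsto x_2,\qquad r\colon x_1\mapsto1,\quad x_2\mapsto y,\quad\tilde x_1\mapsto1+y.$$
They satisfy $r\iota=\mathrm{id}$, and $\iota$ is consistently positive.

The lattice $X$ of $\Sigma_0$ is zero. So (2) forces every morphism $\mathcal C(\Sigma)\to\mathcal C(\Sigma_0)$ to kill $e_2=\beta_1$ at the root. Thus $r$ does not lift, whatever signs are used, and $\mathcal C(\iota)$ has no left inverse. Hence no functor on all rooted cluster morphisms extends the construction of [GG].

**Remark.** For $k\in D$, condition (1) forces the component at the one-letter word $k$ to send $e_k$ to $\alpha[\beta_k]_+$. The formula in [GG] gives $0$ here and needs this correction. For instance, take $x_1\tilde x_1=x_2+x_3$, with $x_1\mapsto1$ and the frozen variables $x_2,x_3$ both sent to $y$. Then $f(\tilde x_1)=2y$.

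## 6. Proof of Theorem 4

**1 ⇒ 2.** Fix $k$ and put $v=\alpha\beta_k=B'\chi u_k$. Take $\gamma\in\Gamma'$ as in (5). Every $b\in A'$ differs from some $\alpha a$ by a vector whose $J$-coordinates vanish, and $\gamma$ fixes such vectors. So $\gamma b=b+b_kv$ for all $b\in A'$.

We use a compatible form, as in [BZ]. There is a skew-symmetric form $\Omega$ on $A'\otimes\mathbb Q$ with
$$\Omega(b,\beta'_j)=d'_jb_j\qquad(b\in A',\ j\in J).$$
Indeed, the $\beta'_j$ are linearly independent, and this rule is skew-symmetric on their span. Extend it by skew-symmetry, and by zero on pairs of vectors from a chosen complement.

Each map $b\mapsto b+b_j\beta'_j$ preserves $\Omega$, so $\gamma$ does too. For $j\in J\setminus\{k\}$ we get
$$0=\Omega(\gamma e_j,\gamma e_k)-\Omega(e_j,e_k)=\Omega(e_j,v)=d'_j\,(\chi u_k)_j.$$
Thus $\chi u_k\in\mathbb Zu_k$, and so $v\in\mathbb Z\beta'_k$.

**2 ⇒ 1.** Write $\alpha\beta_k=m_k\beta'_k$ and put $\chi u_k=m_ku_k$. Apply Lemma 8 and Theorem 3.

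For the remaining implications, let $f\colon L_\varnothing\to L'_\varnothing$ be the substitution attached to a character $c$. For each $k\in J$ we have $f(S_k)\subseteq S'_k$ and $f(x_k)\in S'_ky_k$. Moreover
$$f(\tilde x_k)=s_k\big(1+c(\beta_k)y^{\alpha\beta_k}\big)y_k^{-1}\tag{9}$$
for a nonzero scalar multiple $s_k$ of a monomial in $S'_k$.

**3 ⇒ 2.** If $\alpha\beta_k\ne0$, apply Lemma 9(b) to (9).

**2 ⇒ 3.** The $\beta_k$ are linearly independent and $K^\times$ is divisible. So we can choose $c$ with $c(\beta_k)=-(-1)^{m_k}$ for all $k$. The bracket in (9) becomes $1-(-y^{\beta'_k})^{m_k}$, which is divisible by $1+y^{\beta'_k}$ in $S'_k$. Hence $f(\tilde x_k)\in S'_k\tilde y_k$.

By Lemma 9(a), $f(L_\varnothing\cap L_k)\subseteq L'_\varnothing\cap L'_k$. Therefore
$$f(\mathbb U(\Sigma))\subseteq L'_\varnothing\cap\bigcap_{k\in J}L'_k.$$
For an extended exchange matrix of full rank, the right side equals $\mathbb U(\Sigma')$. This is [BFZ, Corollary 1.9], after flat extension of scalars from $\mathbb Z$ to $K$. ∎

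## 7. Proof of Theorem 5

A quantum seed has in addition a skew-symmetric integer form $\Lambda$ on $A$ with $\Lambda(a,\beta_k)=d_ka_k$. In particular, every exchangeable index is active. One has
$$x^ax^b=q^{\Lambda(a,b)/2}x^{a+b},\qquad\tilde x_k=x^{-e_k+[\beta_k]_+}+x^{-e_k+[-\beta_k]_+}.$$
We use two facts from [BZ], also recorded in [GG, §§4.2–4.3]:

- the quantum cluster algebra lies in the quantum torus of each cluster;
- both maps $E_k^\pm(B_w)$ are isometries from $\Lambda_w$ to $\Lambda_{wk}$.

A morphism of abstract quantum cluster structures is a morphism in which each $\alpha_w$ pulls $\Lambda'_{\Phi w}$ back to $\Lambda_w$ [GG, Definition 3.1].

Apply $f$ to the relations $x_ix_l=q^{\Lambda(e_i,e_l)}x_lx_i$. The images of the variables are nonzero and $q$ is not a root of unity, so
$$\Lambda(a,b)=\Lambda'(\alpha a,\alpha b).\tag{10}$$
If $\alpha a=0$, then $d_ka_k=\Lambda(a,\beta_k)=0$ for all $k\in J$. Hence, for $k\in J$, we have $\alpha e_k\ne0$ and $\alpha e_k\neq\alpha e_i$ whenever $i\ne k$. So $f(x_k)$ is an exchangeable variable that is the image of no other $x_i$. This is $(\star)$.

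The proof of Lemma 9 applies to quantum tori. The ring $\operatorname{Frac}(S_k)[x_k^{\pm1}]$ becomes a skew Laurent ring, and both $x_k$ and $\tilde x_k$ normalise $S_k$. The coefficients of $Q$, and of products of monomials, change only by nonzero scalars.

The sufficiency argument of §4 therefore produces a lift of $\alpha$. All maps $E_k^\pm$ are isometries, so (1) transports (10) from the root to every word. ∎

## 8. Proof of Theorem 6

Let $\pi$ be the automorphism group of $\varnothing$ in the free groupoid. The arrows of sign $+$ form a spanning tree. So $\pi$ is free on the countably infinite set of loops $p_{wk}^{-1}\,(w,k,-)\,p_w$. By Lemma 7, $\rho(\pi)=\Gamma$, and the loops with $w=\varnothing$ map to the generators $\tau_k^{-1}$.

**Necessity.** Given an isomorphism, put $v=\Phi\varnothing$. Then $\Phi$ maps $\pi$ onto $\operatorname{Aut}(v)$, whose image under $\rho'$ is $P'_v\Gamma'(P'_v)^{-1}$. By (1) and (2), the map $\theta=(P'_v)^{-1}\theta_\varnothing$ has the required properties.

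**Sufficiency.** Let $\theta$ be given, and put $n=|J|=|J'|$. We have two surjections onto $\Gamma'$, namely $\theta\rho(\cdot)\theta^{-1}$ from $\pi$ and $\rho'$ from $\pi'$. Order the two bases so that the first $n$ elements map to generating tuples $(g_1,\dots,g_n)$ and $(g'_1,\dots,g'_n)$ respectively.

Multiplying each later basis element by a word in the first $n$ gives another basis. In this way the images of the later elements can be prescribed arbitrarily. After reordering, both $\pi$ and $\pi'$ therefore have bases with images
$$g_1,\dots,g_n,\ g'_1,\dots,g'_n,\ 1,\ 1,\ \dots$$
Matching these bases gives an isomorphism $\sigma\colon\pi\to\pi'$ with $\rho'(\sigma z)=\theta\rho(z)\theta^{-1}$ for all $z\in\pi$.

Choose a bijection $\Phi$ between the sets of words, fixing $\varnothing$. For $p\colon v\to w$ set
$$\Phi p=p'_{\Phi w}\,\sigma\big(p_w^{-1}\,p\,p_v\big)\,(p'_{\Phi v})^{-1},\qquad\theta_w=P'_{\Phi w}\,\theta\,P_w^{-1}.$$
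Then $\Phi$ is an isomorphism of groupoids and every $\theta_w$ is invertible. Moreover
$$\rho'(\Phi p)\,\theta_v=P'_{\Phi w}\,\theta\,P_w^{-1}\rho(p)=\theta_w\,\rho(p).$$
So (1) holds, and (2) holds at the root. This is the required isomorphism.

**The example.** Choose signs $s_i=\pm1$ for $i\in I$, and put
$$b'_{ik}=s_is_kb_{ik},\qquad\alpha e_i=s_ie_i,\qquad\chi u_k=s_ku_k.$$
Then $\alpha B=B'\chi$. By (4), $\theta\tau_k\theta^{-1}=t_{B'}(s_ku_k,s_ke_k^*)=\tau'_k$. Hence $\widehat{\mathcal C}(\Sigma)\cong\widehat{\mathcal C}(\Sigma')$.

Let $\Sigma$ be the seed of $\mathcal O(\mathrm{Gr}(2,6))$ given by a triangulation of the hexagon with an inner triangle. Its mutable quiver is $1\to2\to3\to1$. Take $s_1=-1$ and all other signs $+1$. The mutable quiver of $\Sigma'$ then has arrows $2\to1$, $1\to3$ and $2\to3$.

Mutating this quiver at $1$ produces a double arrow. In finite type, every exchange matrix satisfies $|b_{kl}b_{lk}|\le3$ [FZ2, Theorem 1.8]. So $\Sigma'$ has infinite type. ∎
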